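\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ls}[1]{\left\langle #1\right\rangle}
\newcommand{\ra}{\rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

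\title[Holomorphic forms and hyperplane arrangements]{Holomorphic forms on abelian covers, multiplier ideals, and Zariski pairs of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geometric genus of an abelian cover of projective space branched along hyperplanes is not determined by the intersection lattice. The same holds for each birational Hodge number $h^{q,0}$ with $q\ge 2$. We give two arrangements of $18$ planes in $\bP^3$ with the same lattice such that a cyclic cover of degree $6$ carries a nonzero holomorphic $2$-form for one of them and not for the other. In every dimension at least $4$ we give two rational arrangements with the same lattice whose congruence covers have different geometric genus at every even level $N\ge 4$. In dimension $4$ the difference is exactly $N/2-1$. As consequences, neither the Hilbert function of a multiplier ideal sheaf of an arrangement nor the geometric genus of its Milnor fiber is combinatorial.
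\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Motivation.} Zariski \cite{Za} found that the holomorphic forms on a cyclic cover of the plane depend on the position of the singularities of the branch curve, and not only on their types. Budur \cite{B1} developed the theory of this dependence in all dimensions. He expressed the Hodge numbers $h^{q,0}$ of abelian covers through the cohomology of multiplier ideals, viewed these numbers as global invariants of singularities, and proved that for congruence covers they are quasi-polynomials in the level.

For a hyperplane arrangement, the types of the singularities and their incidences are recorded by the intersection lattice. An invariant which depends only on the lattice is called {\it combinatorial}. The jumping numbers of the multiplier ideals and the Hodge spectrum are combinatorial by a theorem of Budur and Saito \cite{BS}. So is the holomorphic Euler characteristic of an abelian cover. The question is whether the individual numbers $h^{q,0}$ are combinatorial too, or whether Zariski's phenomenon occurs for hyperplanes. For lines this is the problem of the irregularity of Hirzebruch's surfaces, see \cite{Hz}, \cite{Hi}, \cite{Su1}, \cite{Na}. In this paper we answer the question for every $q\ge 2$ in every dimension $n\ge 3$.

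\medskip

\noindent{\bf Abelian covers.} Let $\cA$ be an arrangement in $\bP^n$, with hyperplanes $H=\{\ell_H=0\}$. All varieties are complex. The numbers $h^{q,0}$ and the geometric genus $p_g$ of a variety are those of any nonsingular projective model.

\begin{df}
A {\it weight} on $\cA$ is a tuple $\alpha=(\alpha_H)_{H\in\cA}$ of rational numbers in $[0,1)$ whose sum $|\alpha|$ is an integer. Put $w_\alpha=\ell^{-|\alpha|}\prod_H\ell_H^{\alpha_H}$, where $\ell$ is any nonzero linear form. Let $Y_\alpha$ be a nonsingular projective model of the field $\bC(\bP^n)(w_\alpha)$. We denote by $h^{q,0}(\cA,\alpha)$ the dimension of the space of holomorphic $q$-forms on $Y_\alpha$ which are $w_\alpha$ times a rational form on $\bP^n$.
\end{df}

The weights form a group under addition modulo $1$. An abelian cover of $\bP^n$ unramified outside $\cA$ corresponds to a finite subgroup, and its $h^{q,0}$ is the sum of the $h^{q,0}(\cA,\alpha)$ over that subgroup. In particular, an isomorphism between the lattices of two arrangements matches their abelian covers. By \cite[Corollary 1.13 and Proposition 5.5]{B1},
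\begin{equation}\label{budur}
h^{q,0}(\cA,\alpha)=h^{n-q}\bigl(\bP^n,\cO(|\beta|-n-1)\otimes\cJ(\beta\cdot \cA)\bigr).
\end{equation}
Here $\beta$ is the weight inverse to $\alpha$, and $\cJ(\beta\cdot\cA)$ is the multiplier ideal of $\sum_H\beta_HH$.

\medskip

\noindent{\bf Cyclic covers of $\bP^3$.} Let $\zeta=e^{2\pi i/3}$ and $r=1+2\zeta=\sqrt{-3}$. Put
$$S_1=2+r+rx,\qquad S_2=r+(r-2)x,\qquad S_3=1-x,\qquad S_4=r(1-x).$$
For $v=\pm\zeta^2$ consider the polynomial of degree $36$
\begin{align*}
F_\pm={}&(y^2-S_1^2)(y^2-S_2^2)(y^2-S_3^2)^2(y^2-S_4^2)^2\\
&\cdot(z-x)(z-1)(z-v)^2(vz-x)^2\\
&\cdot(x+1)^2(x-1)^4\bigl(x(x-v)(x-r)(rx+1)\bigr)^3 .
\end{align*}
Its linear factors define an arrangement $\cB_\pm$ of $18$ planes in $\bP^3$.

\begin{thm}\label{three}
The arrangements $\cB_+$ and $\cB_-$ have the same intersection lattice, the planes being matched in the order written. The threefolds $Y_\pm=\{t^6=F_\pm(x,y,z)\}$ satisfy
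$$h^{2,0}(Y_+)=1,\qquad h^{2,0}(Y_-)=0,\qquad p_g(Y_+)=p_g(Y_-)+1 .$$
\end{thm}

The $2$-form on $Y_+$ belongs to the weight given by $F_+^{1/6}$. For the inverse weight $\beta$ one has $|\beta|=12$. So by (\ref{budur}), the multiplier ideal sheaves $\cJ(\beta\cdot\cB_+)$ and $\cJ(\beta\cdot\cB_-)$ have different $h^0$ and different $h^1$ in degree $8$.

\medskip

\noindent{\bf Congruence covers.} The {\it congruence cover} $X_N(\cA)$, also called the Hirzebruch--Kummer cover, corresponds to the group of all weights with $N\alpha\in\bZ^\cA$. By \cite[Theorem 1.8]{B1}, $h^{q,0}(X_N(\cA))$ is a quasi-polynomial in $N$.

Let $n\ge 4$, and let $x,y_1,\ldots,y_{n-1}$ be affine coordinates on $\bP^n$. Put
$$(u_1,v_1)=(1,2),\qquad (u_2,v_2)=(2,3),\qquad (u_3,v_3)=(3,\pm1).$$
Let $\cA^n_\pm$ be the arrangement of the $2n+8$ hyperplanes given by the factors of
$$x\,\prod_{i=1}^3(x-u_iv_i)(u_iy_i-x)(y_i-u_i)(y_i-v_i)(v_iy_i-x)\,\prod_{i=4}^{n-1}y_i(y_i-1).$$
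The hyperplane at infinity is not included.

\begin{thm}\label{congr}
The arrangements $\cA^n_+$ and $\cA^n_-$ have the same intersection lattice. Put $\delta^q(N)=h^{q,0}(X_N(\cA^n_+))-h^{q,0}(X_N(\cA^n_-))$.

(a) For odd $N$ all the $\delta^q(N)$ vanish. For even $N\ge 4$ one has $\delta^n(N)>0$.

(b) If $n=4$ and $N$ is even, then $\delta^1(N)=\delta^2(N)=0$ and
$$\delta^3(N)=\delta^4(N)=\frac N2-1 .$$
\end{thm}

Thus Budur's quasi-polynomials are not combinatorial, even for arrangements defined over $\bQ$. The two theorems have the following consequences.

\begin{cor}\label{allq}
(a) Let $n\ge3$ and $2\le q\le n$. The Hodge number $h^{q,0}$ of abelian covers of $\bP^n$ branched along hyperplanes is not combinatorial.

(b) For every $k\ge1$ there are $k+1$ arrangements with the same lattice, and matching abelian covers of them, on which $h^{2,0}$ takes the values $0,1,\ldots,k$.
\end{cor}

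\begin{cor}\label{milnor}
There are two central arrangements of $60$ distinct hyperplanes in $\bC^{21}$, defined over $\bQ$ and with the same lattice, such that the geometric genera of their Milnor fibers differ by $272$.
\end{cor}

We do not settle the case $q=1$. Equivalently, we do not settle the case $n=2$. For $n=3$ we compare only the cyclic covers $Y_\pm$, and not the full congruence covers.

\medskip

\noindent{\bf Method.} Up to a finite cover, our varieties are fiber products of families of curves over the $x$-line. Their forms of degree $n-1$ come from monodromy invariants in a tensor product of hypergeometric local systems. The four lines $y=x/u$, $y=u$, $y=v$, $y=x/v$ give a local system of rank two with dihedral projective monodromy. Up to a twist, it is singular only at $0,\infty,u^2,v^2$. Replacing $v$ by $-v$ preserves these points, the local monodromies, and the lattice, but changes the local system.

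In Theorem \ref{congr} three such local systems form a cycle, and an invariant exists only if a product of three signs is $+1$. In $\bP^3$ there is room for only two factors. There we use a special arrangement of eight lines which produces the same dihedral system but has no multiple point over $x=\pm uv$.

\medskip

\noindent{\bf Connection with other works.} Gluing arrangements in two combinatorially equivalent ways is an idea of Rybnikov \cite{Ry}. Signs attached to cycles of lines, and the splitting of curves in a cover, distinguish Zariski pairs in \cite{GV} and \cite{Sh}. See \cite{ACT} for the use of dihedral covers. Fiber products of arrangements appear in \cite{FP}. Lemma \ref{schwarz} is the dihedral case of Schwarz's list \cite{Sc}, and Corollary \ref{milnor} uses the parallel connections of Denham and Suciu \cite{DS}.

The analogous questions for the cohomology of the open varieties, namely for characteristic varieties and Milnor fibers, are posed in \cite[Problem 3.15]{Su2} and \cite[2.11]{B2}. For recent work in degree one see \cite{XYZ}, and see \cite{Sg} for non-algebraic arrangements of spheres. Holomorphic forms do not see classes of higher weight or classes supported on a divisor. A difference between Betti numbers of open covers would therefore not give the results above.

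\medskip

\noindent{\bf Layout.} Section \ref{basic} recalls the facts we need about Euler characteristics and hypergeometric local systems. Section \ref{pencil} reduces the count of forms to monodromy invariants. Section \ref{dihedral} studies the dihedral local systems. Theorem \ref{three} is proved in section \ref{secthree}, Theorem \ref{congr} in section \ref{seccongr}, and the corollaries in section \ref{conseq}.

\section{Basic notions}\label{basic}

\noindent{\bf Euler characteristics.} The following is known.

\begin{lem}\label{euler}
For an essential arrangement $\cA$, the number $\sum_q(-1)^qh^{q,0}(\cA,\alpha)$ depends only on $\alpha$ and on the lattice.
\end{lem}
\begin{proof}
Let $Z\ra\bP^n$ be the wonderful model, obtained by blowing up all the intersections of hyperplanes of $\cA$. Let $h$ be the hyperplane class and $E_V$ the divisor over an intersection $V$. With $\beta$ as in (\ref{budur}), put $\beta_V=\sum_{H\supset V}\beta_H$. By \cite[Corollary 1.12 and the proof of Proposition 5.5]{B1}, the number in question is the Euler characteristic of $\cO_Z(-|\beta|h+\sum_V\lfloor\beta_V\rfloor E_V)$. The Euler characteristic of a line bundle on $Z$ depends only on its coefficients and on the lattice \cite[\S5]{BS}, \cite{LLPP}.
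\end{proof}

\noindent{\bf Hodge theory.} Let $f:Z\ra B$ be a smooth projective morphism to a nonsingular connected curve, and $\overline Z$ a nonsingular projective compactification of $Z$. We use two theorems of Deligne.

First, $H^0(B,R^mf_*\bQ)$ is a Hodge substructure of the cohomology of every fiber, and $H^m(\overline Z,\bQ)$ maps onto it \cite[4.1.1, 4.1.2]{D1}. Second, $R^mf_*\bC$ is semisimple \cite[4.2.6]{D1}. Each of its isotypic components is a complex subvariation of Hodge structure, and is the tensor product of an irreducible variation with a constant Hodge structure \cite[1.13]{D2}.

\medskip

\noindent{\bf Local systems on the line.} From now on $B$ is the complement in the $x$-line of a sufficiently large finite set. We write $\ee(\gamma)=\exp(2\pi i\gamma)$. For a local system on $B$ and $b\in\bP^1$, let $T_b$ be the continuation of flat sections along a small positive loop around $b$. If $g$ is a product of rational powers of rational functions, $\ls{g}$ is the rank one local system spanned by the branches of $g$. For example, $T_b=\ee(\gamma)$ on $\ls{(x-b)^\gamma}$. A rank one local system on $B$ is determined by its $T_b$.

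Let $s_1,\ldots,s_k\in\bC[x]$ be distinct and let $\alpha_1,\ldots,\alpha_k\in(0,1)$ be rational. Here $|\alpha|=\sum\alpha_j$ need not be an integer. Put $w=\prod_j(y-s_j(x))^{\alpha_j}$. For $x\in B$, the field $\bC(y,w)$ defines a nonsingular projective curve, cyclic over the $y$-line. Let
$$\cV=\cV(s_1,\ldots,s_k;\alpha_1,\ldots,\alpha_k)$$
be the eigenspace in the first cohomology of these curves on which the Galois group acts as it does on $w$. It is a semisimple local system on $B$. Its part $\cV^{1,0}$ is spanned by the forms $w\,y^a\,dy/\prod_j(y-s_j)$ with $0\le a<k-1-|\alpha|$. Hence
\begin{equation}\label{ranks}
\rank\cV^{1,0}=k-1-\lfloor|\alpha|\rfloor,\qquad
\rank\cV=\begin{cases}k-2&\text{if }|\alpha|\in\bZ,\\ k-1&\text{otherwise.}\end{cases}
\end{equation}
We also allow some $\alpha_j$ to be zero, in which case the corresponding $s_j$ are discarded.

Suppose now that the $s_j$ have degree at most one. A {\it cluster} at $b\in\bC$ is a maximal set $J$ of at least two indices on which $s_j(b)$ takes the same value. Clusters at $\infty$ are defined using the slopes of the $s_j$. The weight of a cluster is $\alpha_J=\sum_{j\in J}\alpha_j$. Put $T'_b=T_b$ for $b\in\bC$, and $T'_\infty=\ee(-|\alpha|)T_\infty$. The next lemma is standard, cf.\ \cite{DM}.

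\begin{lem}\label{local}
(a) Suppose no cluster at $b$ has integral weight. Then $T'_b$ is diagonalizable. Each cluster $J$ contributes $|J|-1$ eigenvalues equal to $\ee(-\alpha_J)$, and the remaining eigenvalues are $1$.

(b) If $\cV\ne0$ and some cluster of size two at $b$ has integral weight, then $T_b$ is not diagonalizable.
\end{lem}
\begin{proof}
The substitution $(x,y)\mapsto(1/x,y/x)$ reduces the case $b=\infty$ to the case $b=0$, so let $b$ be finite. The monodromy is given by a full rotation of a small disc around each cluster.

(a) The rank one local system defined by $w$ on the punctured $y$-line has no cohomology on the boundary circles. By Mayer--Vietoris, the fiber of $\cV$ is the sum of a space of dimension $|J|-1$ for each disc and a space for the exterior. Integrate $w$ times a rational form over a twisted cycle. For a cycle in the disc of $J$ the result is $(x-b)^{\alpha_J}$ times a single-valued function. For a cycle in the exterior it is single-valued. Flat cohomology classes have the inverse monodromy.

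(b) A power of $T_b$ is induced by a product of positive Dehn twists along disjoint curves $\gamma$ lying over the circles. By the Picard--Lefschetz formula this power is unipotent, and its logarithm $L$ satisfies $(Lh,\bar h)=\pm\sum_\gamma c_\gamma|\int_\gamma h|^2$ with all $c_\gamma>0$. The circle around the given cluster is a twisted cycle. Since $\cV\neq0$, there is a branch point outside it. An arc from a point of the cluster to that branch point is a twisted cycle meeting the circle once. So some $h\in\cV$ has a nonzero period on a curve over this circle, and $Lh\ne0$.
\end{proof}

\section{Arrangements over a pencil}\label{pencil}

Let $x,y_1,\ldots,y_{n-1}$ be affine coordinates on $\bP^n$. We say that $\cA$ is an {\it arrangement over the $x$-line} if each of its hyperplanes is either {\it vertical}, that is, of the form $x=b$, or of the form $y_i=s_{i,j}(x)$ with $\deg s_{i,j}\le1$. The hyperplanes involving $y_i$ form the $i$-th {\it block}. The arrangements $\cB_\pm$ and $\cA^n_\pm$ are of this kind, and they are essential.

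\begin{lem}\label{lattice}
For $b\in\bP^1$, record the clusters at $b$ of each block, and record which hyperplane of $\cA$, if any, is $x=b$. The lattice of $\cA$ depends only on the collection of these records, and not on the positions of the points $b$. This remains true after adding the hyperplane at infinity.
\end{lem}
\begin{proof}
Homogenize the equations. The rank of a set of them is the number of blocks it meets, plus the rank of a set of nonzero binary linear forms. These binary forms are the vertical equations in the set, and the differences of two of its equations in the same block. Their rank is $0$, $1$, or $2$ according to whether they have altogether no zero, one zero, or at least two distinct zeros in $\bP^1$. The records determine which case occurs.
\end{proof}

Let $\alpha$ be a weight on $\cA$. Up to a rational factor, $w_\alpha=w_0w_1\cdots w_{n-1}$, where $w_0$ comes from the vertical hyperplanes and $w_i$ from the $i$-th block. Call a block {\it ramified} if $\alpha$ is not identically zero on it, and let $m$ be the number of ramified blocks. For a ramified block let $\cV_i$ be the local system attached to $w_i$ in section \ref{basic}. For the other blocks put $\cV_i=\bC$, of type $(0,0)$. Define
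$$\cT=\cV_1\otimes\cdots\otimes\cV_{n-1}\otimes\psi,\qquad \psi=\ls{w_0^{-1}} .$$

\begin{prop}\label{forms}
With the notation as above:

(a) $h^{q,0}(\cA,\alpha)=0$ unless $q=m$ or $q=m+1$.

(b) $h^{m,0}(\cA,\alpha)=\dim H^0(B,\cT)^{m,0}$.

(c) If $\cA$ is essential, then $h^{m+1,0}(\cA,\alpha)-h^{m,0}(\cA,\alpha)$ is combinatorial.
\end{prop}
\begin{proof}
Let $C_0\ra B$ be the \'etale cyclic cover defined by $w_0$. For $i\ge1$ let $C_i\ra B$ be the family of nonsingular projective curves defined by $w_i$. It is $B\times\bP^1$ for an unramified block. Let $f:Z\ra B$ be the fiber product of all the $C_i$. The product of the cyclic Galois groups acts on $Z$. Let $\chi$ be its character on $w_\alpha$, and let $\overline Z$ be an equivariant nonsingular projective compactification. A rational form on $Y_\alpha$ is holomorphic if and only if its pullback to $\overline Z$ is. So $h^{q,0}(\cA,\alpha)=\dim H^0(\overline Z,\Omega^q)_\chi$.

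By the K\"unneth formula, $(f_*\Omega^q_{Z/B})_\chi$ vanishes for $q\ne m$. For $q=m$ it is the $(m,0)$-part of the direct summand $\cT$ of $R^mf_*\bC$. Now use the exact sequence
$$0\ra f^*\Omega^1_B\otimes\Omega^{q-1}_{Z/B}\ra\Omega^q_Z\ra\Omega^q_{Z/B}\ra0 .$$
It gives (a). It also shows that restriction to the fibers embeds $H^0(\overline Z,\Omega^m)_\chi$ in $H^0(B,\cT)^{m,0}$. The embedding is onto, because $H^m(\overline Z)\ra H^0(B,R^mf_*\bC)$ is an equivariant surjection of Hodge structures. This proves (b). Part (c) follows from (a) and Lemma \ref{euler}.
\end{proof}

We will use the following observation. Contracting a flat section of $\cT$ with the duals of all the factors except $\cV_i$ gives a local subsystem of $\cV_i$. If the section is nonzero of type $(m,0)$ and the $i$-th block is ramified, this subsystem is nonzero and is contained in $\cV_i^{1,0}$.

\section{Dihedral local systems}\label{dihedral}

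Let $\pi$ be the double cover of $B$ given by $W^2=x$. For $u,v\in\bC^*$ with $u\ne\pm v$, and a rational number $\theta\in(0,\frac12)$, put
$$\cD(u,v;\theta)=\pi_*\ls{\Bigl(\frac{W+v}{W+u}\Bigr)^{2\theta}} .$$
Then
\begin{equation}\label{split}
\pi^*\cD(u,v;\theta)=\ls{\Bigl(\frac{W+v}{W+u}\Bigr)^{2\theta}}\oplus\ls{\Bigl(\frac{W-v}{W-u}\Bigr)^{2\theta}} .
\end{equation}
The two summands are not isomorphic, so $\cD(u,v;\theta)$ is irreducible. Its dual is $\cD(v,u;\theta)$, and it is unchanged by tensoring with $\ls{x^{1/2}}$. It is ramified only at $0,\infty,u^2,v^2$. The eigenvalues at these points are, in this order,
$$(1,-1),\qquad(1,-1),\qquad(1,\ee(-2\theta)),\qquad(1,\ee(2\theta)).$$
Thus $\cD(u,v;\theta)$ and $\cD(u,-v;\theta)$ have the same local monodromy everywhere. They are not isomorphic, as the ramification points of the summands in (\ref{split}) show.

\begin{lem}\label{schwarz}
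Let $s_1,\ldots,s_4\in\bC[x]$ be distinct and put $d_{ij}=s_i-s_j$. Suppose that $d_{13}d_{24}=\mu^2d_{14}d_{23}$ with $\mu\in\bC(W)$. For a rational $\theta\in(0,\frac12)$ put
$$c=-\frac{d_{14}d_{23}(1+\mu)^2}{d_{34}^2},\qquad g=c^{-\theta}(d_{13}d_{14})^{1/2}.$$
If $\pi_*\ls{g}$ is irreducible, then it is isomorphic to
$$\cV=\cV(s_1,s_2,s_3,s_4;\ \theta,\ \theta,\ \tfrac12-\theta,\ \tfrac12-\theta).$$
Moreover $\cV=\cV^{1,0}$.
\end{lem}
\begin{proof}
By (\ref{ranks}), $\cV=\cV^{1,0}$ has rank two. Put $P_1=(y-s_1)(y-s_2)$ and $P_2=(y-s_3)(y-s_4)$, so that $w=P_1^\theta P_2^{1/2-\theta}$. The discriminant of $P_1-cP_2$ with respect to $y$ is
$$d_{34}^2c^2+2(d_{13}d_{24}+d_{14}d_{23})c+d_{12}^2 .$$
It vanishes, because $d_{12}d_{34}=d_{13}d_{24}-d_{14}d_{23}$. So $P_1-cP_2=\kappa l^2$, with $\kappa\in\bC(W)$ and $l\in\bC(W)[y]$. Setting $y=s_1$ gives $-\kappa/c=d_{13}d_{14}/l(s_1)^2$. For the function $\varphi=P_1/(cP_2)$ we get
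$$\varphi^\theta(1-\varphi)^{1/2}=g\cdot\frac{l\,w}{l(s_1)P_2}.$$
Choose a branch of $g$ on a small open subset of the $W$-line. Over this subset, the identity above gives a map from our family of curves to the fixed curve with function field $\bC(\varphi,\varphi^\theta(1-\varphi)^{1/2})$. The form $\varphi^{\theta-1}(1-\varphi)^{-1/2}d\varphi$ is holomorphic on the fixed curve. Its pullback is therefore a nonzero flat section of $\pi^*\cV$. This section is $g$ times a single-valued relative form. Hence $\ls{g}$ embeds in $\pi^*\cV$. By adjunction there is a nonzero map $\pi_*\ls{g}\ra\cV$. Its source is irreducible of rank two, so it is an isomorphism.
\end{proof}

\begin{df}
For $u,v\in\bC^*$ with $u\ne\pm v$, the {\it quadrilateral} $Q(u,v)$ is the block with
$$(s_1,s_2,s_3,s_4)=(x/u,\ u,\ v,\ x/v).$$
\end{df}

Its clusters lie over five distinct points:
\begin{equation}\label{quadclusters}
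\begin{array}{c|c|c|c|c|c}
x&0&\infty&u^2&v^2&uv\\ \hline
\text{clusters}&\{1,4\}&\{2,3\}&\{1,2\}&\{3,4\}&\{1,3\},\ \{2,4\}
\end{array}
\end{equation}

\begin{lem}\label{quad}
For the weights $(\theta,\theta,\frac12-\theta,\frac12-\theta)$, the local system of $Q(u,v)$ is $\cD(u,v;\theta)\otimes\ls{(x-uv)^{1/2}}$. It is of type $(1,0)$.
\end{lem}
\begin{proof}
In Lemma \ref{schwarz} we can take
$$\mu=\frac{x-uv}{(u-v)W},\qquad 1+\mu=\frac{(W+u)(W-v)}{(u-v)W}.$$
Up to nonzero constants, $d_{14}d_{23}=x$, $d_{34}=x-v^2$, and $d_{13}d_{14}=x(x-uv)$. So $c$ is a constant multiple of $(W+u)^2/(W+v)^2$, and the lemma follows.
\end{proof}

To compare congruence covers we also need to control all the other weights.

\begin{lem}\label{scalar}
Let $\cV$ be the local system of $Q(u,v)$ for rational numbers $\alpha_1,\ldots,\alpha_4\in[0,1)$, not all zero. Let $\cM\subset\cV$ be an irreducible local subsystem of rank at least two. Suppose that $\cM\subset\cV^{1,0}$ and that $T_{uv}$ is scalar on $\cM$. Then $\cM=\cV$ has rank two, all the $\alpha_j$ are nonzero, and
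$$\alpha_1+\alpha_3=\alpha_2+\alpha_4=\tfrac12 .$$
\end{lem}
\begin{proof}
The flat Hermitian form on $\cV$ is definite on $\cV^{1,0}$, so $\cM$ is unitary. A complement of $\cM$ in $\cV$ has rank at most one. Hence every $T_b$ is diagonalizable on $\cV$. By Lemma \ref{local}(b) no cluster has integral weight, and Lemma \ref{local}(a) applies at every point.

If some $\alpha_j$ is zero, then the other three are nonzero and $\cM=\cV$ has rank two. Exactly one cluster remains at $uv$, so $T_{uv}$ is not scalar. Hence all the $\alpha_j$ are nonzero.

Suppose $|\alpha|\notin\bZ$. Then $\cV$ has rank three, and exactly one eigenvalue of $T_{uv}$ is $1$. So $\cV=\cM\oplus\xi$, where $\xi$ has rank one and is unramified at $uv$. At each of the four points $0,\infty,u^2,v^2$, the operator $T'_b$ has exactly one eigenvalue different from $1$. This eigenvalue occurs either on $\cM$ or on $\xi$. Since $\cM$ is irreducible, it has non-scalar monodromy at three points at least. So the eigenvalue occurs on $\xi$ for at most one of the four points.

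The product of the local monodromies of $\xi$ is $1$. This gives either $\ee(|\alpha|)=1$, or $\ee(|\alpha|-\alpha_J)=1$ for one of the four clusters $J$. The first is excluded by assumption. The second says that the complement of $J$, which is also a cluster by (\ref{quadclusters}), has integral weight. This is excluded too.

Therefore $|\alpha|\in\bZ$, and $\cM=\cV=\cV^{1,0}$ has rank two. By (\ref{ranks}), $|\alpha|=1$. The eigenvalues $\ee(-\alpha_1-\alpha_3)$ and $\ee(-\alpha_2-\alpha_4)$ of $T_{uv}$ are equal, so both sums are $\frac12$.
\end{proof}

\section{Cyclic covers of $\bP^3$}\label{secthree}

\noindent{\bf Eight lines.} Consider the block formed by the lines $y=\pm S_j(x)$, $j=1,\ldots,4$. Give the weight $\frac16$ to the four lines with $j=1,2$, and the weight $\frac13$ to the other four. The sum of the weights is $2$. Let $\cV_y$ be the resulting local system. It has rank six.

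Using $r=1+2\zeta$ and $r^2=-3$, one finds
\begin{equation}\label{diffs}
\begin{aligned}
S_1-S_2&=2(x+1), & S_1+S_2&=4\zeta(x-\zeta),\\
S_1-S_3&=-2\zeta^2(x+1),\qquad & S_1+S_3&=2\zeta(x-r),\\
S_2-S_3&=2\zeta(x+1), & S_2+S_3&=-2\zeta^2(rx+1),\\
S_1-S_4&=2(rx+1), & S_1+S_4&=-4\zeta^2,\\
S_2-S_4&=4\zeta x, & S_2+S_4&=-2(x-r).
\end{aligned}
\end{equation}
Both $S_3$ and $S_4$ vanish at $x=1$. The zeros of $S_1$ and $S_2$ are $b_1=(2r-3)/3$ and $b_2=(2r-3)/7$. This determines all the clusters, and they are listed below. The last two columns give the eigenvalues of $T_b$ different from $1$, with multiplicities in brackets. The column for $\cV_y$ comes from Lemma \ref{local}. The local systems $\cE_\pm$ are defined after the table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
b&\text{clusters}&\cV_y&\cE_\pm\\ \hline
-1&\text{two triples of weight }2/3&\zeta\ [4]&\zeta\ [2]\\
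r,\ -1/r&\text{four pairs of weight }1/2&-1\ [4]&-1\ [2]\\
0,\ \infty&\text{two pairs of weight }1/2&-1\ [2]&-1\ [1]\\
\zeta&\text{two pairs of weight }1/3&\zeta^2\ [2]&\zeta^2\ [1]\\
1&\text{one quadruple of weight }4/3&\zeta^2\ [3]&\zeta^2\ [1]\\
b_1,\ b_2&\text{one pair of weight }1/3&\zeta^2\ [1]&\text{none}
\end{array}
\end{equation}
Here
$$\cE_\pm=\cD(\pm\zeta^2,1;\tfrac16)\otimes\xi,\qquad
\xi=\ls{(x+1)^{1/3}(x-1)^{2/3}(x-r)^{1/2}(rx+1)^{1/2}} .$$
By section \ref{dihedral}, $\cE_+$ and $\cE_-$ are irreducible and not isomorphic to each other, and both have the eigenvalues shown in the last column.

\begin{lem}\label{contains}
There is a local subsystem of $\cV_y$ of type $(1,0)$ which is isomorphic to $\cE_+$.
\end{lem}
\begin{proof}
Pullback by $y\mapsto y^2$ embeds $\cV(S_1^2,S_2^2,S_3^2,S_4^2;\frac16,\frac16,\frac13,\frac13)$ in $\cV_y$. We apply Lemma \ref{schwarz} with $s_j=S_j^2$ and $\theta=\frac16$. We have $d_{34}=4(x-1)^2$, and by (\ref{diffs})
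\begin{align*}
d_{13}&=-4(x+1)(x-r), & d_{24}&=-8\zeta x(x-r),\\
d_{14}&=-8\zeta^2(rx+1), & d_{23}&=-4(x+1)(rx+1).
\end{align*}
So we can take $\mu=\zeta W(x-r)/(rx+1)$. Then
$$1+\mu=\frac{\zeta W^3+rW^2-r\zeta W+1}{rx+1}=\frac{\zeta(W+1)^2(W+\zeta^2)}{rx+1}.$$
Up to a constant, $c=(x+1)(W+1)^4(W+\zeta^2)^2/(x-1)^4$. Therefore
$$\ls{g}=\ls{\Bigl(\frac{W+1}{W+\zeta^2}\Bigr)^{1/3}}\otimes\pi^*\xi ,$$
and $\pi_*\ls{g}=\cE_+$.
\end{proof}

\begin{lem}\label{noinv}
$H^0(B,\cV_y)=0$.
\end{lem}
\begin{proof}
Let $\mathcal L$ be the arrangement of the eight lines in $\bP^2$. Let $\alpha$ be the weight above and $\beta$ its inverse, so that $|\alpha|=2$ and $|\beta|=6$. Every invariant class comes from the corresponding eigenspace of $H^1(Y_\alpha,\bC)$. By (\ref{budur}), this eigenspace has dimension
$$h^{1,0}(\mathcal L,\alpha)+h^{1,0}(\mathcal L,\beta)=h^1\bigl(\bP^2,\cJ(\beta\cdot\mathcal L)(3)\bigr)+h^1\bigl(\bP^2,\cJ(\alpha\cdot\mathcal L)(-1)\bigr).$$
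At a point where the lines have total weight $\gamma$, the multiplier ideal is the power of the maximal ideal with exponent $\max(\lfloor\gamma\rfloor-1,0)$. By (\ref{table}), $\cJ(\alpha\cdot\mathcal L)$ is trivial. For $\beta$, the two triple points have total weight $7/3$ and the quadruple point has total weight $8/3$. So $\cJ(\beta\cdot\mathcal L)$ is the ideal of three reduced points. Three points impose independent conditions on cubics, and both terms vanish.
\end{proof}

\begin{prop}\label{hom}
$\dim\Hom(\cE_+,\cV_y)=1$ and $\Hom(\cE_-,\cV_y)=0$.
\end{prop}
\begin{proof}
Otherwise, by Lemma \ref{contains} and semisimplicity, $\cV_y\cong\cE_+\oplus\cE\oplus\cR$, where $\cE$ is $\cE_+$ or $\cE_-$ and $\cR$ has rank two. By (\ref{table}), $\cR$ is ramified only at $1,b_1,b_2$, and $T_b-1$ has rank one on $\cR$ at each of these points. So the monodromy of $\cR$ is generated by $g_1,g_2,g_3$ with $g_1g_2g_3=1$ and $\rank(g_i-1)=1$.

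Let $e\ne0$ be fixed by $g_3$. Then $(g_2-1)e=(g_1^{-1}-1)e$. If this vector is zero, $e$ is invariant. If it is not, then $g_1-1$ and $g_2-1$ have the same image, and the monodromy is trivial on the quotient by this line. Since $\cR$ is semisimple, it has a nonzero invariant in both cases. This contradicts Lemma \ref{noinv}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{three}.} The arrangement $\cB_\pm$ consists of the block of eight lines, the quadrilateral $Q(1,v)$ in the variable $z$, and six vertical planes. The clusters of $Q(1,v)$ lie over $0$, $\infty$, $1$, $v^2=\zeta$, and $v$. Neither $\zeta^2$ nor $-\zeta^2$ occurs in the first column of (\ref{table}). Indeed, the only points of absolute value one there are $\pm1$ and $\zeta$. Changing the sign of $v$ therefore moves the record at $x=v$ to $x=-v$, and changes nothing else. By Lemma \ref{lattice} the lattices agree.

Let $\alpha$ be the weight with $w_\alpha=F_\pm^{1/6}$. The cover $Y_\pm$ corresponds to the weights $j\alpha$ modulo $1$, for $j=0,\ldots,5$. The weight $0$ contributes only the constants. For $j\ne0$ both blocks are ramified, so $m=2$. Let $\cV_z$ be the local system of the quadrilateral.

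For $j=1$, Lemma \ref{quad} gives $\cV_z=\cD(1,v;\frac16)\otimes\ls{(x-v)^{1/2}}$. Also $\psi^{-1}=\xi\otimes\ls{x^{1/2}(x-v)^{1/2}}$. Hence $\cV_z\otimes\psi$ is the dual of $\cE_\pm$, and
$$H^0(B,\cT)=\Hom(\cE_\pm,\cV_y).$$
By Proposition \ref{hom} this space is zero for the minus sign and a line for the plus sign. The line has type $(2,0)$ by Lemmas \ref{quad} and \ref{contains}.

For $j=2,3,4,5$ we claim that $\cV_z^{1,0}$ contains no nonzero local subsystem. For $j=3$ the weights on the quadrilateral are $(\frac12,\frac12,0,0)$, and $\cV_z=0$. For $j=5$ their sum is $3$, and $\cV_z^{1,0}=0$. For $j=2,4$ their sum is $2$, so $\cV_z$ has rank two and $\cV_z^{1,0}$ has rank one. In these two cases the cluster at $x=0$ has weight $1$. By Lemma \ref{local}(b), $\cV_z$ is not a sum of two local systems of rank one, so it is irreducible. This proves the claim. By the observation after Proposition \ref{forms}, these four weights contribute no $2$-form.

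Thus $h^{2,0}(Y_+)=1$ and $h^{2,0}(Y_-)=0$. The statement on $p_g$ follows from Proposition \ref{forms}(c). \hfill$\square$

\section{Congruence covers}\label{seccongr}

The arrangement $\cA^4_\pm$ consists of the three quadrilaterals $Q(u_i,v_i)$ and the four vertical hyperplanes $x=0$ and $x=a_i$, where $a_i=u_iv_i$. In the next proposition $\alpha$ is any tuple of rational numbers in $[0,1)$ indexed by these $16$ hyperplanes. Its sum need not be an integer. Define $m$, $\psi$, and $\cT=\cT_\pm$ as in section \ref{pencil}. Let $\gamma_0$ and $\gamma_i$ be the entries of $\alpha$ at $x=0$ and $x=a_i$.

Call $\alpha$ {\it special} if $\gamma_1=\gamma_2=\gamma_3=\frac12$, if $\gamma_0\in\{0,\frac12\}$, and if there is a $\theta\in(0,\frac12)$ such that all three quadrilaterals have the weights $(\theta,\theta,\frac12-\theta,\frac12-\theta)$.

\begin{prop}\label{cycle}
The difference $\dim H^0(B,\cT_+)^{m,0}-\dim H^0(B,\cT_-)^{m,0}$ is $1$ if $\alpha$ is special, and $0$ otherwise.
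\end{prop}
\begin{proof}
Write $\cV_i=\cV_i'\oplus\cV_i''$, where $\cV_i'$ is the sum of the local subsystems of rank one and $\cV_i''$ is the sum of the other irreducible subsystems. This is a decomposition of variations of Hodge structure. It splits $\cT$ into eight summands. We count the flat sections of type $(m,0)$ in each of them.

\smallskip
\noindent{\it Step 1: moving the sign.} Take indices modulo $3$, and consider more generally
$$(u_i,v_i)=(t_i,\ \epsilon_it_{i+1}),\qquad \epsilon_i=\pm1 .$$
Here $t=(t_1,t_2,t_3)\in\bC^3$ is such that the ten numbers $0$, $t_i^2$, $\pm t_it_{i+1}$ are distinct. The set of such $t$ is connected. The arrangement $\cA^4_\pm$ is the case $t=(1,2,3)$, $\epsilon=(1,1,\pm1)$.

As $t$ varies, the punctured lines and the local systems on them form topologically locally trivial families. So the space of flat sections of each of the eight summands has constant dimension. This space is the direct sum of its Hodge components. The dimension of each component is upper semicontinuous in $t$, and hence is constant.

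The substitution $y\mapsto-y$ identifies $Q(u,v)$ with $Q(-u,-v)$. So replacing $t_i$ by $-t_i$ has the same effect as changing both $\epsilon_{i-1}$ and $\epsilon_i$. Therefore the count for each summand depends only on $\alpha$ and on $\epsilon_1\epsilon_2\epsilon_3$. To compare the two values of this product we may keep $t$ fixed and change whichever $\epsilon_i$ we like.

\smallskip
\noindent{\it Step 2: summands with a factor $\cV_i'$.} Change $\epsilon_i$. This replaces $v_i$ by $-v_i$ and $a_i$ by $-a_i$, and leaves the other two blocks unchanged. Write $\cV_i'=\bigoplus_\xi\xi\otimes H_\xi$, with $\xi$ of rank one and type $(0,0)$, and $H_\xi$ a constant Hodge structure. The set of pairs $(u,v)\in(\bC^*)^2$ with $u\ne\pm v$ is connected. So the terms for the two signs correspond to each other, with the same Hodge numbers of $H_\xi$ and the same monodromies of $\xi$ at $0$, $\infty$, $u_i^2$, $v_i^2$, and $a_i$.

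The other two blocks are unramified at $a_i$. Hence a term contributes only if $\xi\otimes\psi$ is unramified at $a_i$. In that case $\xi\otimes\psi$ is the same local system for both signs. So these seven summands contribute equally to $\cT_+$ and $\cT_-$.

\smallskip
\noindent{\it Step 3: the last summand forces dihedral weights.} Suppose that $\cV_1''\otimes\cV_2''\otimes\cV_3''\otimes\psi$ has a nonzero flat section $\tau$ of type $(3,0)$. Each $\cV_i''$ is irreducible, since $\rank\cV_i\le3$. Contraction with $\tau$ maps the dual of the product of the other factors onto $\cV_i''$. So $\cV_i''\subset\cV_i^{1,0}$, and $T_{a_i}$ is scalar on $\cV_i''$. By Lemma \ref{scalar}, $\cV_i''=\cV_i$ has rank two, and the weights of each quadrilateral satisfy $\alpha_1+\alpha_3=\alpha_2+\alpha_4=\frac12$.

Let $V_i$ be the fiber of $\cV_i$ at a base point. The section $\tau$ embeds $V_3^*$ in $V_1\otimes V_2$. This gives a line in the projective space of $V_1\otimes V_2$ which is preserved by the monodromy. If the line were contained in the quadric of decomposable tensors, or tangent to it, then $V_1$ or $V_2$ would be reducible. So the line meets the quadric in exactly two points, and
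$$\tau=e_1\otimes e_2\otimes e_3+e_1'\otimes e_2'\otimes e_3',$$
where $e_i,e_i'$ is a basis of $V_i$. The monodromy permutes the two terms. Thus it permutes the lines $\bC e_i$ and $\bC e_i'$ through a quadratic character which is the same for $i=1,2,3$. This character is nontrivial, by irreducibility.

At each point other than $0$ and $\infty$, at least one $\cV_i$ is unramified. So the quadratic character is ramified exactly at $0$ and $\infty$. It follows that $T_0$ has trace zero on each $V_i$. By Lemma \ref{local}(a), $\alpha_1+\alpha_4=\frac12$. Therefore the $i$-th quadrilateral has weights $(\theta_i,\theta_i,\frac12-\theta_i,\frac12-\theta_i)$ for some $\theta_i\in(0,\frac12)$.

\smallskip
\noindent{\it Step 4: dihedral weights.} For such weights the last summand is all of $\cT$, and it has type $(3,0)$. By Lemma \ref{quad} and (\ref{split}), $\pi^*\cT$ is the direct sum over $\eta\in\{\pm1\}^3$ of the local systems
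$$\ls{\,W^{-2\gamma_0}\prod_{i=1}^3(W^2-a_i)^{\frac12-\gamma_i}\Bigl(\frac{W+\eta_i\epsilon_it_{i+1}}{W+\eta_it_i}\Bigr)^{2\theta_i}} .$$
Recall that $0<2\theta_i<1$. So this local system is trivial if and only if $2\gamma_0\in\bZ$ and, for $i=1,2,3$,
$$\gamma_i=\tfrac12,\qquad\theta_{i+1}=\theta_i,\qquad\eta_{i+1}=\epsilon_i\eta_i .$$
The conditions on $\gamma$ and $\theta$ say that $\alpha$ is special. The equations for $\eta$ have no solution if $\epsilon_1\epsilon_2\epsilon_3=-1$. If $\epsilon_1\epsilon_2\epsilon_3=1$ they have two solutions $\pm\eta$. The deck transformation of $\pi$ exchanges the two corresponding summands. Hence $H^0(B,\cT)$ is a line if $\alpha$ is special and $\epsilon_1\epsilon_2\epsilon_3=1$, and is zero otherwise.
\end{proof}

\noindent{\bf Proof of Theorem \ref{congr}.} The clusters and the vertical hyperplanes of $\cA^n_\pm$ lie over the points $0,\infty,1,4,9,2,6$, and $\pm3$. Changing the sign only moves the record at $3$ to $-3$. By Lemma \ref{lattice} the lattices agree.

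Let $\alpha$ be a weight on $\cA^n_\pm$. For $i\ge4$ the local system $\cV_i$ is constant of rank at most one, and does not depend on the sign. If the $i$-th block is ramified, then by (\ref{ranks}) $\cV_i^{1,0}\neq0$ exactly when its two weights are positive with sum less than $1$. Say that $\alpha$ {\it contributes} if this holds for every ramified block with $i\ge4$, and if the first $16$ entries of $\alpha$ are special. By Propositions \ref{forms} and \ref{cycle},
\begin{equation}\label{difference}
h^{q,0}(\cA^n_+,\alpha)-h^{q,0}(\cA^n_-,\alpha)=
\begin{cases}1&\text{if $\alpha$ contributes and }q\in\{m,m+1\},\\0&\text{otherwise.}\end{cases}
\end{equation}
The number $\delta^q(N)$ is the sum of (\ref{difference}) over the weights with $N\alpha$ integral.

A contributing weight has entries equal to $\frac12$, so there is none for odd $N$. For even $N\ge4$, take $\theta=1/N$ and give each block with $i\ge4$ the weights $(1/N,\frac12-1/N)$. Choose $\gamma_0\in\{0,\frac12\}$ so that $|\alpha|\in\bZ$. This weight contributes and has $m=n-1$, which proves (a).

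If $n=4$, a special tuple has $m=3$ and $|\alpha|=\frac92+\gamma_0$. It is a weight exactly when $\gamma_0=\frac12$. For even $N$ there are $N/2-1$ values of $\theta\in(0,\frac12)$ with $N\theta\in\bZ$. This proves (b). \hfill$\square$

\section{Consequences}\label{conseq}

\noindent{\bf Proof of Corollary \ref{allq}.} (a) Let $p=\max(3,q)$. Theorems \ref{three} and \ref{congr} give two matching covers of $\bP^p$ with different $h^{q,0}$. Regard their equations as equations on $\bP^n$. The lattices are unchanged. Each cover is replaced birationally by its product with $\bP^{n-p}$, which does not affect $h^{q,0}$.

(b) For $0\le a\le k$, take $a$ copies of $F_+$ and $k-a$ copies of $F_-$ in disjoint sets of affine variables. Their factors define an arrangement in $\bP^{3k}$. The spaces of homogeneous linear forms belonging to the $k$ copies are independent modulo the equation of the hyperplane at infinity. So the lattice is determined by the lattices of the $k$ copies with that hyperplane added. By Lemma \ref{lattice} it does not depend on $a$.

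Adjoining the sixth roots of the $k$ polynomials gives a cover birational to $Y_+^a\times Y_-^{k-a}$. We have $h^{1,0}(Y_\pm)=0$ by Proposition \ref{forms}(a), since $m=2$ for all the nonzero weights of $Y_\pm$. By the K\"unneth formula, the product has $h^{2,0}=a$. \hfill$\square$

\medskip

\noindent{\bf Proof of Corollary \ref{milnor}.} Start with $\cA^4_\pm$ and its homogeneous equations $\ell_H$ on $\bC^5$. Put $m_H=6$ for the four vertical hyperplanes and $m_H=3$ for the other twelve. Following \cite{DS}, introduce a new variable $z_H$ for each $H$, and let
$$G_\pm=\prod_H\Bigl(\ell_H\prod_{j=1}^{m_H-1}(z_H-j\ell_H)\Bigr).$$
This is a product of $60$ pairwise non-proportional linear forms in $21$ variables. The rank of a set of these forms is the number of variables $z_H$ occurring in it, plus the rank of a set of forms $\ell_H$. The latter consists of the $\ell_H$ in the given set and of those for which $z_H$ occurs at least twice. So the two lattices agree.

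The Milnor fiber $M_\pm=\{G_\pm=1\}$ is birational to the cyclic cover of $\bP^{20}$ given by the constant weights $k/60$, for $0\le k<60$. In the coordinates $z_H'=z_H/\ell_H$ on $\bP^4\times(\bP^1)^{16}$,
$$G_\pm^{k/60}=\prod_H\ell_H^{km_H/60}\cdot\prod_H\prod_{j=1}^{m_H-1}(z_H'-j)^{k/60}.$$
Let $\alpha(k)$ be the weight on $\cA^4_\pm$ whose entries are the fractional parts of $km_H/60$. The K\"unneth formula and (\ref{ranks}) give
$$p_g(M_\pm)=\sum_{k=1}^{59}h^{4,0}(\cA^4_\pm,\alpha(k))\prod_H\Bigl(m_H-2-\Bigl\lfloor\frac{k(m_H-1)}{60}\Bigr\rfloor\Bigr).$$
The weight $\alpha(k)$ is special exactly for $k=5,25,45$, with $\theta=\frac14$. For these $k$ the product over $H$ equals $4^4$, $2^4$, and $0$. By (\ref{difference}),
$$p_g(M_+)-p_g(M_-)=256+16=272. \eqno\square$$

\end{document}
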